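\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\tail}{\bar F}

\title{An elementary proof of the finite-time ruin asymptotics under large-claim reinsurance treaties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albrecher, Chen, Vatamidou and Zwart found the exact asymptotics of the finite-time ruin probability under LCR and ECOMOR reinsurance of the $r$ largest claims, for regularly varying claim sizes. They deduced it from a sample-path large deviations theorem in the Skorokhod space. We give a short, self-contained proof. Capping the claims at a single level reduces the problem to a level crossing by the $(r+1)$st largest claim, and the probability of this crossing is given by an exact one-dimensional integral. The only probabilistic tools are Poisson thinning and Doob's maximal inequality. One computation covers both treaties, every tail index $\alpha>1$ and every sign of the drift.
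\end{abstract}

\section{Introduction}\label{sec:intro}

In the Cram\'er--Lundberg model, claims arrive at the epochs of a Poisson process $N(t)$ with rate $\lambda>0$. Their sizes $X_1,X_2,\dots$ are independent copies of a positive random variable $X$, independent of $N$, and their total up to time $t$ is $S(t)=\sum_{i=1}^{N(t)}X_i$. Suppose that a reinsurer bears the part $R(t)$ of this total and that the insurer retains premiums at rate $p_D$. With initial capital $u$ and horizon $T$, the ruin probability is
\begin{equation}\label{eq:ruin}
 \psi(u,T)=\pr\Big(\sup_{0\le t\le T}\{S(t)-R(t)-p_Dt\}>u\Big).
\end{equation}

Two classical choices of $R$ are based on the $r$ largest claims. Largest claims reinsurance (LCR) cedes these claims in full, whereas ECOMOR cedes only the amounts by which they exceed the next largest claim; see \cite{ABT} for background. Under either treaty, $r$ exceptionally large claims do not suffice to ruin a well-capitalised insurer. For claim sizes with a regularly varying tail $\tail$, Albrecher, Chen, Vatamidou and Zwart \cite{ACVZ} proved that $\psi(na,n)$ is asymptotic to an explicit multiple of $(n\tail(n))^{r+1}$.

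Their proof rests on the sample-path large deviations theorem of Rhee, Blanchet and Zwart \cite{RBZ}, which is in turn built on the theory of $\mathbb M$-convergence \cite{LRR}. To apply it, they show that the two ruin functionals are Lipschitz in the Skorokhod $J_1$ metric, find the minimal number of jumps leading to ruin, check a separation condition and a null-boundary condition, and integrate over $r+1$ ordered jump sizes. Dombry, Tillier and Wintenberger \cite{DTW} later developed hidden regular variation for marked point processes and applied it to the residual risk under LCR. Their approach also passes through $\mathbb M$-convergence in infinite-dimensional spaces. For weak limits of trimmed L\'evy processes, with an application to the LCR ruin time, see \cite{BIM}. For the case without reinsurance, see \cite{AK}.

In this paper we prove the theorem of \cite{ACVZ} directly, with no topology on paths and no appeal to any large deviations result for heavy tails. We cap the claims at
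\begin{equation}\label{eq:cap}
 b=b_n=\frac{n}{(\log n)^2}.
\end{equation}
This level is low enough that the capped claims obey the law of large numbers outside an event whose probability decays faster than every power of $n$. It is also high enough that we may ignore the possibility of $r+2$ claims exceeding it. What remains is a question about the $(r+1)$st largest claim alone. It has an exact answer, in which the cap survives only through a factor tending to one.

The ingredients are classical. Truncation followed by an exponential bound is the method of Fuk and Nagaev \cite{FN,Nagaev}. Sorting outcomes by the number of claims above a threshold is standard as well \cite{BB}, and Chong and Borovkov \cite{CB} use it for multiple-jump asymptotics of capped sums. Janssen and Zwart \cite{JZ} apply Lundberg's inequality to capped claims in a different reinsurance problem. The comparison of a path with its largest jumps is central to \cite{RBZ}, and the description of the typical ruin scenario, with the integral it leads to, is due to \cite{ACVZ}. Our contribution is the short argument that combines these ideas.

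Section~\ref{sec:model} fixes the notation and lists the textbook facts that we use. Section~\ref{sec:main} states and proves the theorem.

\section{Model description and preliminaries}\label{sec:model}

Let $\tail(x)=\pr(X>x)=L(x)x^{-\alpha}$, where $\alpha>1$ and $L$ is slowly varying. Put $\mu=\e X<\infty$ and
\[
 c=p_D-\lambda\mu,\qquad c_-=\max\{0,-c\}.
\]
Fix an integer $r\ge0$, and let $X^\star_1(t)\ge X^\star_2(t)\ge\cdots$ be the claims that have arrived by time $t$, in decreasing order. The reinsured amount is
\[
 R(t)=\sum_{i=1}^rX^\star_i(t)\quad\text{(LCR)},\qquad
 R(t)=\sum_{i=1}^r\big(X^\star_i(t)-X^\star_{r+1}(t)\big)\quad\text{(ECOMOR)}.
\]
We keep the two modelling conventions of \cite{ACVZ}.

\begin{assumption}
Missing order statistics are zero, that is, $X_i^\star(t)=0$ for $i>N(t)$.
\end{assumption}

\begin{assumption}
The treaty is settled continuously, so that $R(t)$ in \eqref{eq:ruin} is computed from the claims observed in $[0,t]$.
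\end{assumption}

To handle the treaties together, we write
\[
 k=r+1,\qquad M(t)=X^\star_k(t),\qquad
 \kappa=\begin{cases}1&\text{for LCR},\\ k&\text{for ECOMOR}.\end{cases}
\]
Of the $k$ largest claims, the insurer pays only the smallest under LCR, and pays $M(t)$ on each under ECOMOR. Hence, in both cases,
\begin{equation}\label{eq:retained}
 S(t)-R(t)=\kappa M(t)+\sum_{i>k}X^\star_i(t).
\end{equation}

\subsection{Preliminaries on regular variation and Poisson processes}

We use three standard facts.

\begin{itemize}
\item[(F1)] \emph{Polynomial decay.} We have $\tail(x)=x^{-\alpha+o(1)}$ as $x\to\infty$. Indeed, $\log\tail(2^{j+1})-\log\tail(2^j)$ tends to $-\alpha\log2$; average over $j$ and use the monotonicity of $\tail$.

\item[(F2)] \emph{Thinning} \cite[Chapters 2 and 5]{Kingman}. For $b>0$, the number of claims in $[0,n]$ that exceed $b$ is Poisson with mean $\lambda n\tail(b)$. Given their number, and listed in random order, these claims have i.i.d.\ uniform arrival times on $[0,n]$ and, independently, i.i.d.\ sizes with tail $\tail(z)/\tail(b)$, $z\ge b$.

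\item[(F3)] \emph{Maximal inequality.} For bounded measurable $g$ and $y>0$,
\[
 \pr\Big(\sup_{0\le t\le n}\Big\{\sum_{i=1}^{N(t)}g(X_i)-\lambda t\,\e\big[e^{g(X)}-1\big]\Big\}>y\Big)\le e^{-y}.
\]
The process in braces has independent increments, and its exponential has mean one by the compound Poisson formula. This exponential is therefore a positive martingale, and the bound is Doob's inequality.
\end{itemize}

\section{Main result}\label{sec:main}

We recall Euler's integral for the hypergeometric function,
\begin{equation}\label{eq:euler}
 {}_2F_1(\beta,\gamma;\beta+1;z)=\beta\int_0^1s^{\beta-1}(1-zs)^{-\gamma}\,ds,\qquad \beta>0,\ z<1.
\end{equation}
For $|z|<1$ it follows by termwise integration of the binomial series, and for $z\le-1$ it gives the usual analytic continuation. The following is the main theorem of \cite{ACVZ} (Theorem~3.1 in the arXiv version).

\begin{theorem}\label{thm:main}
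Let $a>0$ and $a+c>0$. Then
\[
 \psi(na,n)\sim\mathcal C_{r+1}\,\big(\lambda L(n)\big)^{r+1}n^{-(r+1)(\alpha-1)},\qquad n\to\infty,
\]
where, with $\kappa=1$ for LCR and $\kappa=r+1$ for ECOMOR,
\[
 \mathcal C_{r+1}=\frac{\kappa^{(r+1)\alpha}}{(r+1)!}\times
 \begin{cases}
 a^{-(r+1)\alpha}\,{}_2F_1\big(r+1,(r+1)\alpha;r+2;-c/a\big),&c>0,\\[2pt]
 (a+c)^{-(r+1)\alpha},&c\le0.
 \end{cases}
\]
\end{theorem}

The hypotheses on $a$ say that $a>c_-$. Define
\[
 q_n=\big(\lambda n\tail(n)\big)^k,\qquad
 C(x)=\frac{\kappa^{k\alpha}}{r!}\int_0^1s^r\big(x+\min\{cs,c\}\big)^{-k\alpha}\,ds,\quad x>c_-.
\]
The function $C$ is positive and continuous, and $C(a)=\mathcal C_{r+1}$. For $c>0$ this is \eqref{eq:euler}, and for $c\le0$ it holds because $\min\{cs,c\}=c$. So we have to prove that $\psi(na,n)/q_n\to C(a)$.

\subsection{Proof of Theorem~\ref{thm:main}}

Let $b=n/(\log n)^2$ as in \eqref{eq:cap}. Let $K$ be the number of claims in $[0,n]$ that exceed $b$, and let
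\[
 S_b(t)=\sum_{i=1}^{N(t)}(X_i\wedge b)
\]
be the total of the capped claims. By (F1) and (F2), $K$ is Poisson with mean
\[
 m=\lambda n\tail(b)=n^{1-\alpha+o(1)}\to0,\qquad\text{while}\qquad q_n=n^{k(1-\alpha)+o(1)}.
\]
Since $\alpha>1$, it follows that
\begin{equation}\label{eq:toomany}
 \pr(K>k)\le\e\binom{K}{k+1}=\frac{m^{k+1}}{(k+1)!}=n^{(k+1)(1-\alpha)+o(1)}=o(q_n).
\end{equation}

On the event $\{K\le k\}$, the cap does not affect any term of the sum in \eqref{eq:retained} when $t\le n$. That sum then equals $S_b(t)-\sum_{i\le k}(X_i^\star(t)\wedge b)$, so
\begin{equation}\label{eq:pathwise}
 \big|S(t)-R(t)-\kappa M(t)-S_b(t)\big|\le kb\qquad\text{for all }t\in[0,n],\text{ on }\{K\le k\}.
\end{equation}
It remains to study $S_b$ and $M$, which we can do separately.

\begin{lemma}[The capped claims]\label{lem:capped}
For every $\epsilon>0$,
\[
 \pr\Big(\sup_{0\le t\le n}|S_b(t)-\lambda\mu t|>\epsilon n\Big)=o(q_n).
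\]
\end{lemma}

\begin{proof}
Fix a sign $\sigma\in\{-1,1\}$, and put
\[
 g(x)=\frac{\sigma(x\wedge b)}{b},\qquad \mu_n=\e\big[\sigma b\,(e^{g(X)}-1)\big].
\]
The variable under the expectation tends to $X$ as $n\to\infty$. It is bounded in absolute value by $2X$, because $|e^y-1|\le2|y|$ for $|y|\le1$. By dominated convergence, $\lambda|\mu_n-\mu|\le\epsilon/2$ for all large $n$. For such $n$ and $t\le n$, the inequality $\sigma(S_b(t)-\lambda\mu t)>\epsilon n$ implies
\[
 \sum_{i=1}^{N(t)}g(X_i)-\lambda t\,\e\big[e^{g(X)}-1\big]
 =\frac{\sigma\big(S_b(t)-\lambda\mu_nt\big)}{b}
 >\frac{\epsilon n}{2b}=\frac\epsilon2(\log n)^2.
\]
By (F3), applied once for each sign, the probability in the lemma is at most $2e^{-\epsilon(\log n)^2/2}$. This decays faster than every power of $n$, and so is $o(q_n)$.
\end{proof}

\begin{lemma}[The $k$th largest claim]\label{lem:kth}
For $x>c_-$, let
\[
 P_n(x)=\pr\Big(K\le k,\ \sup_{0\le t\le n}\{\kappa M(t)-ct\}>nx\Big).
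\]
Then $P_n(x)/q_n\to C(x)$.
\end{lemma}

\begin{proof}
Take $n$ so large that $\kappa b\le n(x-c_-)$. As long as fewer than $k$ claims above $b$ have arrived, we have $M(t)\le b$, and thus $\kappa M(t)-ct\le nx$. The event in question therefore requires $K=k$.

On $\{K=k\}$, let $Z$ be the smallest of the $k$ claims above $b$, and let $n\tau$ be the last of their arrival times. The level $nx$ can be crossed only during $[n\tau,n]$. On this interval $M(t)=Z$, and the minimum of $ct$ is $n\min\{c\tau,c\}$. Consequently,
\[
 P_n(x)=\pr\big(K=k,\ Z>nh(\tau)\big),\qquad\text{where}\quad h(s)=\frac{x+\min\{cs,c\}}{\kappa}.
\]
By (F2), given $K=k$, the variables $\tau$ and $Z$ are independent, $\tau$ has density $ks^r$ on $[0,1]$, and $Z$ has tail $(\tail(z)/\tail(b))^k$ for $z\ge b$. Our choice of $n$ ensures that $nh(s)\ge b$ for all $s\in[0,1]$. When we multiply by $\pr(K=k)=e^{-m}(\lambda n\tail(b))^k/k!$, the powers of $\tail(b)$ cancel, and we obtain the identity
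\[
 \frac{P_n(x)}{q_n}=\frac{e^{-m}}{r!}\int_0^1s^r\bigg(\frac{\tail(nh(s))}{\tail(n)}\bigg)^{k}ds.
\]
The ratio in parentheses tends to $h(s)^{-\alpha}$. It is at most $\tail(n(x-c_-)/\kappa)/\tail(n)$, which converges and does not depend on $s$. Since $m\to0$, bounded convergence gives the limit $C(x)$.
\end{proof}

We can now finish the proof. Fix $\epsilon>0$ with $a-2\epsilon>c_-$, and consider the event
\[
 G_n=\Big\{K\le k,\ \sup_{0\le t\le n}|S_b(t)-\lambda\mu t|\le\epsilon n\Big\}.
\]
By \eqref{eq:toomany} and Lemma~\ref{lem:capped}, $\pr(G_n^c)=o(q_n)$. On $G_n$, the bound \eqref{eq:pathwise} and the relation $p_D=c+\lambda\mu$ give, for large $n$,
\begin{equation}\label{eq:close}
 \sup_{0\le t\le n}\Big|\big(S(t)-R(t)-p_Dt\big)-\big(\kappa M(t)-ct\big)\Big|\le\epsilon n+kb<2\epsilon n.
\end{equation}
Therefore
\begin{equation}\label{eq:sandwich}
 P_n(a+2\epsilon)-\pr(G_n^c)\le\psi(na,n)\le P_n(a-2\epsilon)+\pr(G_n^c).
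\end{equation}
Dividing by $q_n$ and applying Lemma~\ref{lem:kth}, we find
\[
 C(a+2\epsilon)\le\liminf_{n\to\infty}\frac{\psi(na,n)}{q_n}\le\limsup_{n\to\infty}\frac{\psi(na,n)}{q_n}\le C(a-2\epsilon).
\]
As $C$ is continuous, letting $\epsilon\downarrow0$ proves Theorem~\ref{thm:main}.\qed

\begin{remark}[Boundary cases]
The constant is written in \cite{ACVZ} with the indicators of $c>0$ and $c<0$, so that, read literally, it vanishes at $c=0$. Theorem~\ref{thm:main} gives the correct value there, namely $(\kappa/a)^{(r+1)\alpha}/(r+1)!$. Moreover, since the last inequality in \eqref{eq:close} is strict, \eqref{eq:sandwich} and the theorem remain valid if ruin is defined with $\ge u$ in \eqref{eq:ruin}.
\end{remark}

\begin{remark}[Premiums that depend on the horizon]
The theorem also holds for a premium rate $p_D(n)$ such that $p_D(n)-\lambda\mu\to c$. The only change is an additional term $o(n)$ next to $kb$ in \eqref{eq:close}. This covers the pricing rule in the numerical section of \cite{ACVZ}, where $p_D(n)=(1+\theta)\lambda\mu-(1+\eta)\e R(n)/n$ for fixed safety loadings $\theta$ and $\eta$. Indeed,
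\[
 \e R(n)\le r\,\e X_1^\star(n)\le r\big(b+\lambda n\,\e(X-b)_+\big)=o(n),
\]
so the theorem applies with $c=\theta\lambda\mu$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABT} H.~Albrecher, J.~Beirlant and J.~L. Teugels. \emph{Reinsurance: Actuarial and Statistical Aspects}. Wiley, 2017.

\bibitem{ACVZ} H.~Albrecher, B.~Chen, E.~Vatamidou and B.~Zwart. Finite-time ruin probabilities under large-claim reinsurance treaties for heavy-tailed claim sizes. \emph{J. Appl. Probab.} 57(2):513--530, 2020. arXiv:1905.05527.

\bibitem{AK} S.~Asmussen and C.~Kl\"uppelberg. Large deviations results for subexponential tails, with applications to insurance risk. \emph{Stochastic Process. Appl.} 64:103--125, 1996.

\bibitem{BB} A.~A. Borovkov and K.~A. Borovkov. \emph{Asymptotic Analysis of Random Walks: Heavy-Tailed Distributions}. Cambridge University Press, 2008.

\bibitem{BIM} B.~Buchmann, Y.~F. Ipsen and R.~A. Maller. Functional laws for trimmed L\'evy processes. arXiv:1609.07206, 2016.

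\bibitem{CB} A.~Chong and K.~Borovkov. Large deviation probabilities for sums of censored random variables with regularly varying distribution tails. arXiv:2506.03727, 2025.

\bibitem{DTW} C.~Dombry, C.~Tillier and O.~Wintenberger. Hidden regular variation for point processes and the single/multiple large point heuristic. \emph{Ann. Appl. Probab.} 32(1):191--234, 2022. arXiv:2102.06620.

\bibitem{FN} D.~Kh. Fuk and S.~V. Nagaev. Probability inequalities for sums of independent random variables. \emph{Theory Probab. Appl.} 16(4):643--660, 1971.

\bibitem{JZ} A.~J.~E.~M. Janssen and B.~Zwart. Infinite-horizon Fuk--Nagaev inequalities. arXiv:2403.03524, 2024.

\bibitem{Kingman} J.~F.~C. Kingman. \emph{Poisson Processes}. Oxford University Press, 1993.

\bibitem{LRR} F.~Lindskog, S.~I. Resnick and J.~Roy. Regularly varying measures on metric spaces: hidden regular variation and hidden jumps. \emph{Probab. Surv.} 11:270--314, 2014. arXiv:1307.5803.

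\bibitem{Nagaev} S.~V. Nagaev. Large deviations of sums of independent random variables. \emph{Ann. Probab.} 7(5):745--789, 1979.

\bibitem{RBZ} C.-H. Rhee, J.~Blanchet and B.~Zwart. Sample path large deviations for L\'evy processes and random walks with regularly varying increments. \emph{Ann. Probab.} 47(6):3551--3605, 2019. arXiv:1606.02795.

\end{thebibliography}

\end{document}
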